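\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\newtheorem{ex}[theo]{Example}

\DeclareMathOperator{\ann}{Ann}
\DeclareMathOperator{\ini}{in}
\def\K{\mathbb{K}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}

\begin{document}

\begin{frontmatter}

\title{{\bf Checking Roots of $b$-functions with One Ideal Quotient}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \texttt{checkRoot} algorithms of Levandovskyy and Mart\'in-Morales rest on a
theorem which says that intersecting a left ideal with a central subalgebra
$\K[s]$ commutes with three operations: adding a polynomial, taking a quotient
and saturating. The last two statements only restate definitions. We show that
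the first is a formal consequence of the second. The proof uses the same cofactor
as the original one, but it needs no computation with operators. It does not need
$s$ to be central either, so $b$-functions with respect to weights, which were
treated separately, become a special case.
\end{abstract}

\begin{keyword}
$D$-modules \sep Bernstein-Sato polynomials \sep ideal quotients.
\MSC 16S32 \sep 68W30 \sep 32S40.
\end{keyword}

\end{frontmatter}

\section{Introduction}

Let $\K$ be a field of characteristic zero. We write $D_n$ for the Weyl algebra
over $\K$, with generators $x_1,\ldots,x_n,\partial_1,\ldots,\partial_n$, and
$D_n[s]$ for its extension by a central variable $s$. Algebras are associative
with $1$, and subalgebras contain $1$. Angle brackets denote ideals of $\K[s]$.

Fix a non-zero $f\in\K[x_1,\ldots,x_n]$. Bernstein \cite{Bernstein72} proved that
the left ideal $I_f=\ann_{D_n[s]}(f^s)+D_n[s]f$ contains a non-zero element of
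$\K[s]$. The \textbf{Bernstein-Sato polynomial} $b_f(s)$ is the monic polynomial
with
\begin{equation}\label{bf}
  I_f\cap\K[s]=\langle b_f(s)\rangle .
\end{equation}

Levandovskyy and Mart\'in-Morales showed how to test a candidate root of $b_f(s)$,
and to find its multiplicity, without computing this intersection. Their main
result is \cite[Theorem~2.1]{LM12}. It goes back to \cite{LM08} and is recalled in
\cite[Theorem~6.6]{ABLMS}. A related statement in several variables was later
proved by van der Veer \cite[Lemma~2.4]{vdV}.

The proof in \cite{LM12} is the simplest earlier one known to us, and it is
already short. We simplify it further by deducing its only non-trivial part from
one of its trivial parts. The gain is modest, since the underlying mechanism is
the same. Remark~\ref{compare} lists what is removed and what is inherited.

Section~\ref{main} contains the theorem, its proof and the resulting root tests.
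The proof uses nothing beyond the fact that $\K[s]$ is a principal ideal domain.
In Section~\ref{apps} we turn to weights and to several variables.

\section{The Theorem Behind \texttt{checkRoot}}\label{main}

For a left ideal $I$ of an algebra $R$ and an element $g\in R$, put
\[
  I:g=\{P\in R\mid Pg\in I\},\qquad I:g^\infty=\bigcup_{k\geq 0}\,(I:g^k).
\]
The set $I:g$ is a left ideal, because $I$ is one. For central $g$ these are the
usual quotient and saturation. Quotients of ideals of $\K[s]$ are taken in $\K[s]$.

If $s$ is central, then $Is=sI\subseteq I$ for every left ideal $I$. Hence the
following statement contains \cite[Theorem~2.1]{LM12}.

\begin{theo}\label{thm}
Suppose that the polynomial ring $\K[s]$ is a subalgebra of $R$, and that $I$ is a
left ideal of $R$ with $Is\subseteq I$ and $I\cap\K[s]\neq 0$. Then every
$q\in\K[s]$ satisfies
\begin{enumerate}
\item[(1)] $(I+Rq)\cap\K[s]=(I\cap\K[s])+\langle q\rangle$,
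\item[(2)] $(I:q)\cap\K[s]=(I\cap\K[s]):q$,
\item[(3)] $(I:q^\infty)\cap\K[s]=(I\cap\K[s]):q^\infty$.
\end{enumerate}
\end{theo}

\begin{proof}
Both sides of (2) are $\{h\in\K[s]\mid hq\in I\}$. Taking the union over the
powers of $q$ gives (3).

For (1), let $\langle d\rangle$ be the right-hand side and write
$I\cap\K[s]=\langle cd\rangle$, so that $c\neq0$. By (2), the left ideal $I:c$
meets $\K[s]$ in $\langle cd\rangle:c=\langle d\rangle$. Thus it contains $q$, and
it contains $I$ because $Is\subseteq I$. Therefore
\[
  \langle d\rangle\ \subseteq\ (I+Rq)\cap\K[s]\ \subseteq\ (I:c)\cap\K[s]
  \ =\ \langle d\rangle. \qedhere
\]
\end{proof}

\begin{remark}\label{compare}
The proof of (1) in \cite{LM12} starts from a generator $b$ of $I\cap\K[s]$, the
polynomial $d=\gcd(b,q)$ and two cofactors $b_1=b/d$ and $q_1=q/d$. It writes an
element of the left-hand side as $h=P+Qq$ with $P\in I$ and multiplies by $b_1$.
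Then it moves $b_1$ past $Q$ and substitutes $b_1q=q_1b$ to get $b_1h\in I$. It
concludes with $\langle b\rangle:b_1=\langle d\rangle$.

Our $c$ is their $b_1$, and that last equality is also taken from them. The
decomposition of $h$, the second cofactor, the identity $b_1q=q_1b$ and the
commutation step are no longer needed. The reason is that the equality now serves
twice: it places $q$ in $I:c$, and it bounds the intersection from above.
Unwinding the definition of $I:c$ gives back their calculation, with the
multiplication done on the right.

Two classical facts are close to this argument. In commutative algebra, a quotient
of a contracted ideal is contracted \cite[Chapter~1]{AM}. Also, for central $s$,
part (1) says that the class of $1$ generates a pure submodule of the
$\K[s]$-module $R/I$. This is the analogue of the purity of a cyclic subgroup of
maximal order in a bounded abelian group \cite{Kaplansky}. Neither fact is quoted
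in the proof.
\end{remark}

\begin{ex}
Part (1) fails if either hypothesis on $I$ is dropped. Take $q=s$.

For $R=\K(s)$ and $I=0$, the left-hand side is $\K[s]$ and the right-hand side is
$\langle s\rangle$.

Next let $R=D_1$ and $s=\partial$, and let $I$ be the annihilator of the
polynomial $x$. Then $I\cap\K[s]=\langle s^2\rangle$, so the right-hand side is
again $\langle s\rangle$. However, $1=(1-x\partial)+x\partial$ lies in $I+Rs$.
\end{ex}

The formulas for $b_f(s)$ that complete \cite[Theorem~2.1]{LM12} follow at once.

\begin{cor}\label{corbf}
For $q\in\K[s]$ and $d=\gcd(b_f,q)$ one has
\begin{itemize}
\item $(I_f+D_n[s]\,q)\cap\K[s]=\langle b_f,q\rangle=\langle d\rangle$,
\item $(I_f:q)\cap\K[s]=\langle b_f\rangle:q=\langle b_f/d\rangle$,
\item $(I_f:q^\infty)\cap\K[s]=\langle b_f\rangle:q^\infty$.
\end{itemize}
\end{cor}

\begin{proof}
Combine Theorem~\ref{thm} with (\ref{bf}). The equality
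$\langle b_f\rangle:q=\langle b_f/d\rangle$ holds because $b_f/d$ and $q/d$ are
coprime.
\end{proof}

\subsection{Roots and multiplicities}

The next criteria are those of \cite[Section~2]{LM12}, now under the hypotheses of
Theorem~\ref{thm}.

\begin{cor}\label{roots}
Let $R$ and $I$ be as in Theorem~\ref{thm}, with $I\cap\K[s]=\langle b\rangle$.
Let $\alpha\in\K$, and let $m\geq0$ be the multiplicity of $s+\alpha$ in $b$. For
each $i\geq0$ the following are equivalent:
\begin{enumerate}
\item[(a)] $m>i$;
\item[(b)] $(s+\alpha)^i\notin I+R(s+\alpha)^{i+1}$;
\item[(c)] $\big(I:(s+\alpha)^i\big)+R(s+\alpha)\neq R$.
\end{enumerate}
In particular, $b(-\alpha)=0$ if and only if $I+R(s+\alpha)\neq R$.
\end{cor}

\begin{proof}
By part (1) of the theorem, the ideal in (b) meets $\K[s]$ in
$\langle(s+\alpha)^{\min(m,i+1)}\rangle$. So (a) is equivalent to (b).

The left ideal $J=I:(s+\alpha)^i$ satisfies $Js\subseteq J$, since $s$ commutes
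with $(s+\alpha)^i$. By (2), $J\cap\K[s]$ is generated by
$b/(s+\alpha)^{\min(m,i)}$. By (1) applied to $J$, condition (c) holds exactly
when $s+\alpha$ divides this generator, that is, when $m>i$.
\end{proof}

\section{Other Applications}\label{apps}

\subsection{$b$-functions with respect to weights}

Let $\K=\C$, $0\neq w\in\R^n_{\geq0}$ and $s=\sum_i w_ix_i\partial_i\in D_n$. Give
the monomial $x^u\partial^v$ the weight $w\cdot v-w\cdot u$. For a left ideal
$I\subseteq D_n$, the initial ideal $J=\ini_{(-w,w)}(I)$ is the left ideal spanned
by the parts of highest weight of the elements of $I$. If $D_n/I$ is holonomic,
then $J\cap\C[s]\neq0$ \cite[Section~5.1]{SST00}. The monic generator of this
intersection is the $b$-function of $I$ with respect to $w$.

Here $s$ is not central, and for this reason \cite[Section~2.3]{LM12} gives a
separate proof of (1), by passing to components of weight zero. That step can be
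omitted.

\begin{prop}
If $D_n/I$ is holonomic, then Theorem~\ref{thm} and Corollary~\ref{roots} apply to
the left ideal $J=\ini_{(-w,w)}(I)$ of $D_n$.
\end{prop}

\begin{proof}
The operator $s^k$ has order $k$, so $\C[s]$ is a polynomial ring. The relation
$[x_i\partial_i,x^u\partial^v]=(u_i-v_i)x^u\partial^v$ gives $Ps=(s+\mu)P$ for $P$
homogeneous of weight $\mu$. As $J$ is a left ideal spanned by homogeneous
elements, $Js\subseteq J$.
\end{proof}

The inclusion $Js\subseteq J$ is known. It appears with this proof in
\cite[Section~4.2]{ALM}, where it is used to show that the $b$-function is
non-zero.

\subsection{Several variables}

The principal ideal property was needed only to write $\langle d\rangle$ as a
quotient of $I\cap\K[s]$. Assuming this instead gives the following.

\begin{prop}
Let $A$ be a commutative subalgebra of $R$ and $I$ a left ideal with
$IA\subseteq I$. If $\mathfrak a=(I\cap A):c$ for some $c\in A$, the quotient being
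taken in $A$, then $(I+R\mathfrak a)\cap A=\mathfrak a$.
\end{prop}

\begin{proof}
The left ideal $I:c$ contains $I$ and meets $A$ in $\mathfrak a$. Hence
$\mathfrak a\subseteq(I+R\mathfrak a)\cap A\subseteq(I:c)\cap A=\mathfrak a$.
\end{proof}

In a commutative Noetherian ring, each prime that is minimal over an ideal
$\mathfrak b$ has the form $\mathfrak b:c$ \cite[Propositions~4.6 and~7.17]{AM}.
Taking $A=\C[s_1,\ldots,s_r]$ and $R=D_n[s_1,\ldots,s_r]$, we obtain
$(I+R\mathfrak p)\cap A=\mathfrak p$ for every prime $\mathfrak p$ minimal over
$I\cap A$. This is van der Veer's result \cite[Lemma~2.4]{vdV}. His proof also
multiplies by a suitable element of $A$, and works with annihilators of modules.

\section{Conclusion}

Every ideal of $\K[s]$ that contains the non-zero ideal $I\cap\K[s]$ is a quotient
of it, and quotients commute with intersection by definition. These two facts
account for the correctness of the \texttt{checkRoot} tests, with or without
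weights. The ideal $I:c$ serves only in the proof, so the algorithms and their
cost are unchanged.

\begin{thebibliography}{99}

\bibitem{ABLMS}
D.~Andres, M.~Brickenstein, V.~Levandovskyy, J.~Mart\'in-Morales and
H.~Sch\"onemann, Constructive $D$-module theory with \textsc{Singular},
arXiv:1005.3257 (2010).

\bibitem{ALM}
D.~Andres, V.~Levandovskyy and J.~Mart\'in-Morales, Effective methods for the
computation of Bernstein-Sato polynomials for hypersurfaces and affine varieties,
arXiv:1002.3644 (2010).

\bibitem{AM}
M.~F.~Atiyah and I.~G.~Macdonald, \emph{Introduction to Commutative Algebra},
Addison-Wesley, 1969.

\bibitem{Bernstein72}
I.~N.~Bernstein, The analytic continuation of generalized functions with respect
to a parameter, Funct. Anal. Appl. 6 (1972), 273--285.

\bibitem{Kaplansky}
I.~Kaplansky, \emph{Infinite Abelian Groups}, University of Michigan Press, 1954.

\bibitem{LM08}
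V.~Levandovskyy and J.~Mart\'in-Morales, Computational $D$-module theory with
\textsc{Singular}, comparison with other systems and two new algorithms,
Proc. ISSAC 2008, ACM, 173--180.

\bibitem{LM12}
V.~Levandovskyy and J.~Mart\'in-Morales, Algorithms for checking rational roots of
$b$-functions and their applications, J. Algebra 352 (2012), 408--429. Our
numbering and comparisons refer to the preprint arXiv:1003.3478 (March 2010).

\bibitem{SST00}
M.~Saito, B.~Sturmfels and N.~Takayama, \emph{Gr\"obner Deformations of
Hypergeometric Differential Equations}, Springer, 2000.

\bibitem{vdV}
R.~van der Veer, On the support of relative $D$-modules, arXiv:2102.09476 (2021).

\end{thebibliography}

\end{document}
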